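\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title{On rational normal curves and the Gale transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Carlini and Catalisano on
rational normal curves which pass through generic points and meet
maximally some independent linear spaces spanning a hyperplane. The
Gale transform moves the problem to a second projective space, where
both the existence and the non-existence of the curve are easy to
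see. We also apply the method to five lines in $\PP^5$ and to six
lines in $\PP^7$.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Veronese \cite{Ve} says that $n+3$ generic
points of $\PP^n$ lie on a rational normal curve. In
\cite{CC07,CC09} Carlini and Catalisano replaced the points by linear
spaces. They call a collection of linear spaces $\Lambda_i$
\emph{feasible} when one rational normal curve meets every
$\Lambda_i$ in a scheme of degree $\dim\Lambda_i+1$. The main result
of \cite{CC09} is the following.

\begin{thm}[Theorems 3.10 and 4.8 in \cite{CC09}]\label{main}
Let $r\geq2$, let $1\leq n_1\leq\dots\leq n_r$ be integers with sum
$n$, and put
\[
\bar s=\begin{cases}
n_1+3 & \text{if } 1<n_1<n_2,\\
n_2+2 & \text{if } n_1=1 \text{ or } n_1=n_2.
\end{cases}
\]
A generic configuration in $\PP^n$ made of $s$ points and of $r$
linear spaces of dimensions $n_1-1,\dots,n_r-1$ is feasible if and
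only if $s\leq\bar s$.
\end{thm}

The proof in \cite{CC09} studies a birational map from the Segre
variety $\PP^{n_1}\times\dots\times\PP^{n_r}$ to $\PP^n$ and the
divisors which it contracts. A curve is built on the product with the
help of Veronese's theorem, and one then has to show that its image
is non-degenerate and has the right intersections. The converse is
divided into three cases, each with its own projection argument. We
do not know of another proof. Curves of the same kind on a product
appear again in \cite[Lemma 6.8]{LMR}. In a different direction, Cela
and Lian \cite{CL} use normal bundles to treat rational curves of any
degree through generic points and secant to a single linear space.

Our proof rests on one symmetry, see Proposition \ref{duality}:
\begin{quote}{\it
if $d_1+\dots+d_k=n+m+2$, then the spans of $d_1,\dots,d_k$ generic
points are feasible in $\PP^n$ exactly when they are feasible in
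$\PP^m$.}
\end{quote}
In Theorem \ref{main} we have $m=s-2$. In $\PP^m$ a space with
$n_i\geq m$ is a hyperplane or the whole space, so it imposes no
condition. A count of parameters leaves room for at most one of the
other spaces, which must be a point or have codimension two. The same
symmetry reduces these two cases to points on a line. No curve has to
be constructed, and Veronese's theorem is obtained along the way.
Beyond linear algebra we only use Lagrange's interpolation formula
and the basic facts on images and fibers of morphisms.

The symmetry comes from the Gale transform, or association, of Coble
\cite{Co}. That this transform takes points of a rational normal
curve to points of a rational normal curve is the genus zero case of
Goppa duality, see \cite{Go} and \cite[Corollary 3.2]{EP}. Eisenbud
and Popescu use the transform to prove Veronese's theorem in
\cite[Section 4]{EP}. Its extension to linear spaces was suggested by
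Pandharipande, see \cite[Section 1]{EP}, and we use it in the form
given by Hu \cite{Hu}. The count of parameters is
\cite[Proposition 4.1]{CC09}. Our contribution is to observe that the
transform preserves feasibility and that, after it, the count becomes
sharp. Everything needed from these sources is proved below.

In Section \ref{SECdef}, we fix the notation and describe the secant
spaces of a rational normal curve.

In Section \ref{SECfeasible}, we prove the symmetry and the existence
part of Theorem \ref{main}.

In Section \ref{SECnonfeasible}, we prove the non-existence part.

In Section \ref{SECapp}, we settle the two cases of generic lines
which \cite[Proposition 5.2]{CC09} leaves open.

\section{Definitions}\label{SECdef}

The ground field is $\CC$, and $\Gr(a,b)$ is the Grassmannian of
$a$-dimensional subspaces of $\CC^b$. For $n\geq1$ let $\nu_n(t)$ be
the column vector $(1,t,\dots,t^n)^T$ and let $\cC_n\subset\PP^n$ be
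the closure of the curve which it parametrizes. An \emph{rnc} is the
image of $\cC_n$ under a projectivity. In particular $\PP^1$ is an
rnc in itself. We call a linear space $\Lambda$ \emph{secant} to an
rnc $\cC$ if $\deg(\cC\cap\Lambda)=\dim\Lambda+1$, or if
$\Lambda=\PP^n$.

A \emph{type} is a list $\bd=(d_1,\dots,d_k)$ of positive integers;
an entry $d$ repeated $s$ times is written $d^s$. A
\emph{configuration of type $\bd$} in $\PP^n$ is a list of linear
spaces $\Lambda_1,\dots,\Lambda_k$ with
$\dim\Lambda_i=\min\{d_i-1,n\}$. These configurations form the
variety
\[\mathcal{D}=\prod_{d_i\leq n}\Gr(d_i,n+1).\]
A configuration is \emph{feasible} if all its spaces are secant to
the same rnc. The type $\bd$ is \emph{feasible in $\PP^n$} if the
feasible configurations contain a non-empty Zariski open subset of
$\mathcal{D}$.

\begin{rem}\label{delete}
A feasible type stays feasible when entries are deleted. Moreover,
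entries $d_i\geq n$ have no effect on feasibility in $\PP^n$, because
every hyperplane, and $\PP^n$ itself, is secant to every rnc. In
particular, every type is feasible in $\PP^1$.
\end{rem}

\begin{lem}\label{secants}
For $1\leq d\leq n$, the $(d-1)$-dimensional spaces secant to $\cC_n$
form an irreducible variety $S_d$ of dimension $d$. The spans
$\langle\nu_n(t_1),\dots,\nu_n(t_d)\rangle$, with distinct
$t_j\in\CC$, are a dense open subset of $S_d$.
\end{lem}

\begin{proof}
Restriction to $\cC_n$ identifies linear forms with binary forms of
degree $n$. The linear equations of a $(d-1)$-dimensional space
$\Lambda$ form a vector space $I$ of dimension $n+1-d$, and
$\cC_n\cap\Lambda$ is the divisor of $\gcd(I)$. The degree $n$
multiples of a non-zero form $q$ of degree $d$ also form a space of
dimension $n+1-d$, and their gcd is $q$. So $\Lambda$ is secant
exactly when $I$ is such a space, and $S_d$ is the image of an
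injective morphism from the $\PP^d$ of all $q$. The spans in the
statement correspond to the forms $q$ with $d$ distinct finite roots.
\end{proof}

The feasible configurations are therefore the image of the morphism
\[
\psi:\PGL_{n+1}\times\prod_{d_i\leq n}S_{d_i}\longrightarrow\mathcal{D},
\qquad (A,(\Lambda_i))\longmapsto(A\Lambda_i).
\]
If $\psi$ is dominant, then $\bd$ is feasible by Chevalley's theorem.
If it is not, a generic configuration of type $\bd$ is non-feasible.

\section{A method for feasibility}\label{SECfeasible}

\subsection{The Gale transform}

Fix a type $\bd$, let $N=\sum d_i$, and let
\[G=\GL_{d_1}\times\dots\times\GL_{d_k}\subset\GL_N\]
be the group of invertible block diagonal matrices. In this
subsection $t=(t_1,\dots,t_N)$ always has distinct entries. For
$n<N$, the Vandermonde matrix
$V_n(t)=(\nu_n(t_1)|\cdots|\nu_n(t_N))$ has rank $n+1$. Letting $t$
and $B\in G$ vary, we set
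\[X_n=\{\text{row spaces of the matrices } V_n(t)B\}\subset\Gr(n+1,N).\]

\begin{lem}\label{dense}
The type $\bd$ is feasible in $\PP^n$ if and only if $X_n$ is dense.
\end{lem}

\begin{proof}
The $(n+1)\times N$ matrices with row space in $X_n$ form the set
\[Y=\{AV_n(t)B : A\in\GL_{n+1},\ B\in G,\ t \text{ as above}\},\]
and $X_n$ is dense if and only if $Y$ is dense. Cut a matrix $M$ into
blocks of $d_1,\dots,d_k$ columns. When the blocks have maximal rank,
their column spans $\Lambda_i$ are a configuration of type $\bd$, and
every configuration arises in this way. Two matrices of the same size
have the same column span exactly when they differ by an invertible
factor on the right. Hence $M\in Y$ means that, for some $A$ and $t$,
each $\Lambda_i$ is spanned by the $d_i$ points $A\nu_n(t_j)$ with
$j$ in the $i$-th block.

By Lemma \ref{secants} such a configuration is feasible. So if $Y$ is
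dense, $\psi$ is dominant and $\bd$ is feasible.

Conversely, let $\bd$ be feasible and $M$ generic, so that all the
$\Lambda_i$ are secant to some $A\cC_n$. By Lemma \ref{secants}, an
arbitrarily small change of $M$ makes each $\Lambda_i$ the span of
$d_i$ points $A\nu_n(t_j)$, with all $N$ parameters distinct (if
$d_i>n$, any distinct parameters will do). Thus a generic $M$ is in
the closure of $Y$, and $Y$ is dense.
\end{proof}

\begin{prop}\label{duality}
Let $n,m\geq1$ and let $\bd$ be a type with $\sum d_i=n+m+2$. Then
$\bd$ is feasible in $\PP^n$ if and only if it is feasible in
$\PP^m$.
\end{prop}

\begin{proof}
Given $t$, let $c_j=\prod_{l\neq j}(t_j-t_l)^{-1}$ and
$D=\mathrm{diag}(c_1,\dots,c_N)\in G$. For $0\leq e\leq N-2=n+m$,
comparing the coefficients of $x^{N-1}$ in Lagrange's formula
\[x^e=\sum_{j=1}^N c_jt_j^e\prod_{l\neq j}(x-t_l)\]
gives $\sum_j c_jt_j^e=0$. In other words $V_n(t)DV_m(t)^T=0$. For
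$B\in G$, the matrix $B'=D(B^{-1})^T$ is again in $G$, and
\[\bigl(V_n(t)B\bigr)\bigl(V_m(t)B'\bigr)^T=0 .\]
The ranks of the two factors add up to $N$. So the row spaces of
$V_n(t)B$ and $V_m(t)B'$ are the annihilators of each other for the
standard bilinear form on $\CC^N$. Hence the isomorphism
\[\Gr(n+1,N)\longrightarrow\Gr(m+1,N),\qquad W\longmapsto W^\perp,\]
maps $X_n$ into $X_m$ and, by symmetry, onto $X_m$. We conclude by
Lemma \ref{dense}.
\end{proof}

\begin{cor}\label{two}
The following types are feasible in $\PP^m$:
\par
{\rm i)} $(1^{m+3})$, for $m\geq1$ {\rm(Veronese)};
\par
{\rm ii)} $(1^{m+2},m-1)$, for $m\geq2$.
\end{cor}

\begin{proof}
Proposition \ref{duality} moves the first type to $\PP^1$, where
every type is feasible. It moves the second to $\PP^{m-1}$. There the
entry $m-1$ has no effect, by Remark \ref{delete}, and $(1^{m+2})$ is
feasible by i).
\end{proof}

\subsection{Spaces spanning a hyperplane}\label{SUBhyp}

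We now take the notation of Theorem \ref{main}. Since $\bar s\geq3$
and points can be deleted, we may assume $s\geq3$. Let $m=s-2$, and
let $h$ be the number of indices $i$ with $n_i<m$. The entries of
$(1^s,n_1,\dots,n_r)$ add up to $n+m+2$, so Proposition \ref{duality}
and Remark \ref{delete} give
\begin{equation}\label{reduction}
\begin{gathered}
(1^s,n_1,\dots,n_r)\text{ is feasible in }\PP^n\\
\iff\ (1^{m+2},n_1,\dots,n_h)\text{ is feasible in }\PP^m.
\end{gathered}
\end{equation}
The inequality $s\leq\bar s$ says that $m\leq n_2$ and, unless
$n_1=1$, that $m\leq n_1+1$. That is,
\begin{equation}\label{numerical}
s\leq\bar s\quad\iff\quad h=0,\ \text{ or }\ h=1\text{ and }n_1\in\{1,m-1\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}, existence]
If $s\leq\bar s$, then by \eqref{numerical} the second type in
\eqref{reduction} is $(1^{m+2})$, $(1^{m+3})$ or $(1^{m+2},m-1)$. All
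three are feasible in $\PP^m$ by Corollary \ref{two}.
\end{proof}

\begin{ex}
Take five points, a line and a plane in $\PP^5$, as in
\cite[Example 3.11]{CC09}. The transform moves the problem to
$\PP^3$, where the plane can be ignored. It then moves the five
points and the line to $\PP^2$, where the line can be ignored. Thus
the rnc in $\PP^5$ exists because five points of the plane lie on a
conic.
\end{ex}

\section{A method for non-feasibility}\label{SECnonfeasible}

For the converse we count parameters as in
\cite[Proposition 4.1]{CC09}, but we do so in $\PP^m$.

\begin{prop}\label{count}
If $\bd$ is feasible in $\PP^m$ and $d_i\leq m$ for all $i$, then
\[\sum d_i(m-d_i)\leq(m+3)(m-1).\]
\end{prop}

\begin{proof}
Consider the dominant morphism $\psi$ for $\PP^m$. Its target has
dimension $\sum d_i(m+1-d_i)$ and, by Lemma \ref{secants}, its source
has dimension $m^2+2m+\sum d_i$. The changes of parameter on $\cC_m$
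form a subgroup $\PGL_2\subset\PGL_{m+1}$ which preserves each
$S_{d_i}$. For $g$ in this subgroup, $(A,(\Lambda_i))$ and
$(Ag^{-1},(g\Lambda_i))$ have the same image, so the non-empty fibers
have dimension at least $3$. Hence
$\sum d_i(m+1-d_i)\leq m^2+2m-3+\sum d_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, non-existence]
Keep the notation of Subsection \ref{SUBhyp} and suppose that the
generic configuration is feasible. By \eqref{reduction} we can apply
Proposition \ref{count} to $(1^{m+2},n_1,\dots,n_h)$. The $m+2$
points contribute $(m+2)(m-1)$, and what is left is
\[\sum_{i=1}^h n_i(m-n_i)\leq m-1 .\]
For $i\leq h$ we have $1\leq n_i\leq m-1$, and so
\[n_i(m-n_i)=(m-1)+(n_i-1)(m-1-n_i)\geq m-1>0 .\]
Hence $h=0$, or $h=1$ and $n_1\in\{1,m-1\}$. By \eqref{numerical},
$s\leq\bar s$.
\end{proof}

\begin{ex}
The count in $\PP^n$ would not be enough. The type $(1^6,2,5)$
satisfies the inequality of Proposition \ref{count} in $\PP^7$, as
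$56\leq60$. But \eqref{reduction} turns it into $(1^6,2)$ in $\PP^4$,
which is non-feasible because $22>21$.
\end{ex}

\section{Applications}\label{SECapp}

Proposition \ref{duality} is not limited to the configurations of
Theorem \ref{main}. As an illustration we consider $l$ generic lines
in $\PP^n$, $n\geq3$. Their feasibility is decided in
\cite[Proposition 5.2]{CC09} for all pairs $(n,l)$ other than $(5,5)$
and $(7,6)$. For these two we use a classical result: \emph{six
generic lines of $\PP^3$ are chords of a twisted cubic}, see
\cite{Wa} or \cite[Proposition 3.1]{CC07}.

\begin{prop}
Five generic lines in $\PP^5$ are feasible, and so are six generic
lines in $\PP^7$.
\end{prop}

\begin{proof}
By the result just quoted, $(2^6)$ and hence $(2^5)$ are feasible in
$\PP^3$. Since $10=5+3+2$ and $12=7+3+2$, Proposition \ref{duality}
applies.
\end{proof}

\end{document}
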